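# Knudsen's stabilization theorem for all Gorenstein and Cohen–Macaulay curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudsen proved that $\overline{\mathcal M}_{g,n+1}$ is the universal curve over $\overline{\mathcal M}_{g,n}$. We prove the same statement, over $\mathbb Z$, for the stacks of all log canonically polarized Gorenstein curves, reduced or not. For an arbitrary family of Cohen–Macaulay curves we show that the possible stabilizations are represented by the projectivization of the log dualizing sheaf. Thus stabilization is unique exactly at Gorenstein points. As applications, we describe the versal base of any curve singularity with a smooth branch in terms of a singularity with one branch fewer, and we show that every Gorenstein curve singularity of genus two or three has a normal Gorenstein versal base.

## 1. Introduction

### Previous results

Let $X\to S$ be a stable $n$-pointed curve, let $D$ be the sum of its markings, and let $\Delta$ be an arbitrary section, with ideal $J$. Knudsen [K1, K2] forms
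$$\mathcal K=\operatorname{coker}\big(\mathcal O_X\to J^\vee\oplus\mathcal O_X(D)\big),\qquad X^s=\operatorname{Proj}\operatorname{Sym}\mathcal K. \tag{1}$$
He proves that $X^s$ is a stable $(n+1)$-pointed curve, functorially in $S$ [K2, Theorems 5.1, 5.2]. This identifies the universal curve with $\overline{\mathcal M}_{g,n+1}$. His proof uses the explicit versal deformation of a pointed node.

The strongest extensions I know of are the following.

* Ile [I] proved Knudsen's Main Lemma, on the ideal $J$ and its dual, for all Gorenstein curves. He showed that the stabilization construction works for plane curve singularities.
* Pernice [P], extending work with Di Lorenzo and Vistoli [DPV], constructed the contraction morphism for curves with at worst $A_r$-singularities, in characteristic zero or large characteristic. It is an open immersion into the universal curve. Its image is the locus where $\Delta$ is a smooth point, a node or a cusp.
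* Lekili and Polishchuk [LP, Proposition 1.1.5] and Stevens [S1] showed by explicit equations that the versal base of the elliptic $(m+1)$-fold point is the versal total space of the elliptic $m$-fold point, for $m\ge5$. They deduced that these bases are normal and Gorenstein.

### New results

In this paper a *curve* over $S$ is a flat separated morphism $X\to S$ of finite type whose fibres are Cohen–Macaulay of pure dimension one. It need not be proper or reduced. It is *$n$-pointed* if it has disjoint sections $s_1,\dots,s_n$ in its smooth locus, and we then put $D=\sum s_i$. We write $\omega_X$ for the relative dualizing sheaf, and put $\mathbb P(F)=\operatorname{Proj}\operatorname{Sym}F$ and $\mathbb V(F)=\operatorname{Spec}\operatorname{Sym}F$.

Let $\mathcal G_{g,n}$ be the stack of proper $n$-pointed curves whose geometric fibres are Gorenstein, have $h^0(\mathcal O)=1$ and $h^1(\mathcal O)=g$, and have $\omega(D)$ ample. It is open in the stack of all proper pointed curves, so it is algebraic and locally of finite type over $\mathbb Z$. Let $\mathcal C_{g,n}$ be its universal curve. The open substack $\mathcal G^{\rm red}_{g,n}$ of reduced curves is the ambient stack in recent work on alternative compactifications of $\mathcal M_{g,n}$ [BD, TV].

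**Theorem A.** *If $2g-2+n>0$, formula (1) defines an isomorphism of stacks over $\mathbb Z$,*
$$\mathcal C_{g,n}\xrightarrow{\ \sim\ }\mathcal G_{g,n+1}.$$
*The inverse sends $(f:Y\to S;\sigma_1,\dots,\sigma_{n+1})$ to $\operatorname{Proj}\bigoplus_m f_*\big(\omega_Y(\sigma_1+\dots+\sigma_n)^{\otimes m}\big)$, with the images of the sections. Both directions preserve reducedness of the geometric fibres.*

At a non-Gorenstein point of Cohen–Macaulay type $\tau$, formula (1) inserts a $\mathbb P^\tau$, so it does not produce a curve. We therefore replace the formula by a moduli problem.

A *rational modification* is a proper morphism $\pi:Y\to X$ of curves over $S$ such that $\mathcal O_X\to R\pi_*\mathcal O_Y$ is an isomorphism. A *sprout* of an $n$-pointed curve $X$ consists of:

* a rational modification $\pi:Y\to X$;
* a section $\sigma$ in the smooth locus of $Y/S$ such that $\mathcal O_Y(\sigma)$ is $\pi$-ample;
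* lifts $\sigma_1,\dots,\sigma_n$ of $s_1,\dots,s_n$ to $Y\setminus\sigma$.

Isomorphisms of sprouts are isomorphisms over $X$ preserving all sections. A sprout is *stable* if its geometric fibres have no nontrivial automorphisms.

**Theorem B.** *Let $X/S$ be any $n$-pointed curve.*

1. *The stack whose $T$-points are the sprouts of $X_T$ is $[\mathbb V(\omega_X(D))/\mathbb G_m]$. Its projection to $X$ is given by $\pi\sigma$.*
2. *The stable sprouts are represented by $\mathbb P(\omega_X(D))$, with $\mathcal O(1)=\sigma^*\omega_Y$.*
3. *A stable sprout is an $(n+1)$-pointed curve, and $\pi$ is an isomorphism over the smooth locus of $X_T\setminus D$.*

So the stable sprouts at a point of type $\tau$ form a $\mathbb P^{\tau-1}$. In particular they are parametrized by the curve itself, through $\pi\sigma$, exactly when the curve is Gorenstein. In this sense the hypothesis of Theorem A is optimal.

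Knudsen's induction on the number of points also extends to all curves. For an unpointed curve $X/S$, let $X^{\langle n\rangle}(T)$ be the groupoid of rational modifications $\pi:Y\to X_T$ with sections $\sigma_1,\dots,\sigma_n$ in the smooth locus of $Y$, now allowed to meet, such that:

* (a) $\mathcal O_Y(\sum\sigma_i)$ is $\pi$-ample;
* (b) $\pi^*\pi_*\omega_Y\to\omega_Y$ is surjective along each $\sigma_i$.

**Theorem C.** *The functor $X^{\langle n\rangle}$ is represented by a scheme projective over the fibre power $X^n$. If $Y_n$ is its universal curve, then $X^{\langle n+1\rangle}\cong\mathbb P(\omega_{Y_n})$. If $X/S$ is Gorenstein, then $X^{\langle n+1\rangle}\cong Y_n$, and this scheme is flat over $S$ with Gorenstein fibres.*

For the applications fix an algebraically closed field $k$ of any characteristic. A *curve singularity* is a complete reduced noetherian local $k$-algebra of dimension one with residue field $k$. If it has $r$ branches and delta invariant $\delta$, its *genus* is $\delta-r+1$. A *versal base* is the base of a formally versal deformation. Its ring is a power series ring over that of the miniversal base.

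Suppose that $R$ has $r\ge2$ branches and that one of them is smooth. Let $R'$ be the quotient defining the union of the other branches, and let $\mathfrak a\subset R'$ be the ideal of its intersection with the smooth branch. Then $R^\flat=k+\mathfrak a$ is a curve singularity with $r-1$ branches.

**Theorem D.** *There is a versal deformation $\mathcal X\to B$ of $R^\flat$ such that the completion of $\mathbb V(\omega_{\mathcal X/B})$, at a point over the closed point of $\operatorname{Spec}R^\flat$, is a versal base for $R$.*

*If $R^\flat$ is Gorenstein and $\dim_kR'/\mathfrak a\ge2$, one may replace $\mathbb V(\omega_{\mathcal X/B})$ by $\mathcal X$ itself. Every Gorenstein curve singularity of positive genus occurs as $R^\flat$ in this last situation, with $R$ Gorenstein.*

**Theorem E.** *Let $g\ge2$, and let $R$ be a Gorenstein curve singularity of genus $g$.*

1. *There is a Gorenstein curve singularity $R_0$ of genus $g$ and multiplicity at most $2g-2$ such that a versal base of $R$ is flat, with Gorenstein closed fibre, over a versal base of $R_0$. Moreover $R$ is smoothable if and only if $R_0$ is.*
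2. *If $g\le3$, then $\mathcal G^{\rm red}_{g,n}\otimes k$ is irreducible, normal and Gorenstein for every $n$. The singularity $R$ is smoothable, and its miniversal base is normal and Gorenstein.*

Theorems D and E extend the genus one results of [LP, S1]. The singularities in E(2) have unbounded embedding dimension. Battistella [B1, B2] classified them, but we do not use the classification. The new point in E(2) is the structure of the base, rather than smoothability alone. Some bound on the genus is necessary, since non-smoothable Gorenstein curve singularities exist [S2].

**Sources of ideas.** The use of the projectivization of an extension is Knudsen's. In the Gorenstein case the local equations below are those of a Kustin–Miller unprojection [PR]. Lemma 5.2 follows the method of [K1, §1]. The blowing down of deformations in §7 is the standard argument of [W].

## 2. Standard facts

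All base schemes are noetherian. This suffices for Theorem A because both stacks are locally of finite presentation over $\mathbb Z$. We use Grothendieck duality and the following facts.

**(F1)** For a curve $f:X\to S$, we have $f^!\mathcal O_S=\omega_X[1]$. The sheaf $\omega_X$ is $S$-flat and commutes with base change [C, §§3.5–3.6]. Over a field, $\mathcal Hom(\omega_X,\omega_X)=\mathcal O_X$. Also over a field, a coherent sheaf $F$ has $\mathcal Ext^1(F,\omega_X)=0$ if and only if it has no nonzero section of finite support.

**(F2)** Let $F,G$ be coherent and $S$-flat, with $\mathcal Ext^1(F_s,G_s)=0$ on all fibres. Then $\mathcal Ext^1(F,G)=0$, and $\mathcal Hom(F,G)$ is $S$-flat and commutes with base change [AK, §1], [I, §2]. In particular, over any base, $\mathcal Hom(\omega_X,\omega_X)=\mathcal O_X$ and $\mathcal Ext^1(\omega_X,\omega_X)=0$.

**(F3)** Let $q:Y\to V$ be a proper $S$-morphism from a curve $Y/S$ to a scheme of finite type over $S$. Let $F$ be coherent and $S$-flat on $Y$. Then $R^iq_*F=0$ for $i\ge2$, and $R^1q_*F$ commutes with base change on $S$. Where $R^1q_*F$ vanishes, $q_*F$ is $S$-flat and commutes with base change.

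Indeed, the fibres of $q$ have dimension at most one, and $Rq_*F$ is locally computed by a bounded Čech complex of $S$-flat modules. In particular, rational modifications are preserved by base change.

## 3. The classification of sprouts

**Lemma 3.1.** *Let $\Delta$ be a section of a curve $X/S$. Let $M$ and $L$ be line bundles on $X$ and $S$ respectively, and put $W=\omega_X\otimes M^{-1}$. Then $\operatorname{Hom}(\Delta_*L,M)=0$, and*
$$\operatorname{Ext}^1_X(\Delta_*L,M)\cong\operatorname{Hom}_S(\Delta^*W,L^{-1}),$$
*naturally in $L$ and compatibly with base change.*

*Proof.* Let $J$ be the ideal of $\Delta$. It is $S$-flat and commutes with base change. Since $\Delta^!\omega_X[1]=\mathcal O_S$, we have an exact sequence
$$0\to\omega_X\to\mathcal Hom(J,\omega_X)\xrightarrow{\rm res}\Delta_*\mathcal O_S\to0.$$
Its first two terms commute with base change, by (F1) and (F2). To make res commute with base change, fix it for the diagonal section of $X\times_SX\to X$, and define it for every section of every $X_T$ by pullback.

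Apply $\mathcal Hom(W,-)$. By (F2), we obtain an exact sequence
$$0\to M\to\mathcal Hom(J,M)\to\Delta_*\mathcal Hom_S(\Delta^*W,\mathcal O_S)\to0. \tag{2}$$
Thus $\mathcal Hom(\mathcal O_\Delta,M)=0$, and the last term of (2) is $\mathcal Ext^1(\mathcal O_\Delta,M)$. Twisting by $L^{-1}$ and using the local-to-global sequence for Ext gives the asserted bijection.

Concretely, lift a local generator of $L$ to a section $t$ of the extension, and define $\theta:J\to M$ by $\theta(j)=jt$. The corresponding functional is $w\mapsto\operatorname{res}(j\mapsto\theta(j)w)$. This formula commutes with base change. ∎

**Proposition 3.2.** *Sprouts of an unpointed curve $X/S$ are equivalent, compatibly with base change, to triples consisting of a section $\Delta$, a line bundle $L$ on $S$, and an extension*
$$0\to\mathcal O_X\to E\to\Delta_*L\to0.$$
*In one direction $Y=\mathbb P(E)$. In the other, $\Delta=\pi\sigma$, $L=\sigma^*\mathcal O_Y(\sigma)$ and $E=\pi_*\mathcal O_Y(\sigma)$.*

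*Proof. From extensions to sprouts.* Let $z\in E$ be the image of $1$. Work on a small affine open $\operatorname{Spec}R\subset X$, and choose $t$ and $\theta:J\to R$ as in the preceding proof. Then $E$ is generated by $z,t$, with relations $jt-\theta(j)z$ for $j\in J$. We claim that
$$0\to J[z,t](-1)\xrightarrow{\ P\mapsto tP-z\theta(P)\ }R[z,t]\to\operatorname{Sym}E\to0 \tag{3}$$
is exact, where $\theta$ acts on coefficients. Only injectivity needs proof, and it follows by looking at the highest power of $t$ in $P$.

The same argument gives injectivity on each fibre over $S$. Since $R[z,t]$ is $S$-flat, the local flatness criterion shows that $\operatorname{Sym}E$ is $S$-flat. Hence $Y=\mathbb P(E)$ is flat over $S$.

On $\mathbb P^1_R$, sequence (3) becomes
$$0\to J\otimes_R\mathcal O(-1)\to\mathcal O\to\mathcal O_Y\to0. \tag{4}$$
The first term has no cohomology, so $R\pi_*\mathcal O_Y=\mathcal O_X$. Twisting by $\mathcal O(1)$ gives $\pi_*\mathcal O_Y(1)=E$.

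Consider a geometric fibre. There $\pi$ is an isomorphism away from $\Delta$, and its fibre over $\Delta$ is a point or $\mathbb P^1$. So $\dim Y\le1$. Both $J$ and $R$ have depth one at closed points, so the first two terms of (4) have depth two at closed points. Therefore $\mathcal O_Y$ has depth at least one at every closed point of $Y$. This shows that $Y/S$ is a curve.

Modulo $z$, the first map of (3) is multiplication by $t$ from $J[t]$ to $R[t]$, which is injective. Hence $z$ is a nonzerodivisor on $\operatorname{Sym}E$, also on each fibre, and the quotient by $z$ is $\operatorname{Sym}(\Delta_*L)$. So the zero scheme of $z$ on $Y$ is a section $\sigma$ that is a relative Cartier divisor. It follows that $Y/S$ is smooth along $\sigma$. Finally, $\mathcal O_Y(\sigma)=\mathcal O_Y(1)$ is $\pi$-ample.

*From sprouts to extensions.* Put $A_m=\pi_*\mathcal O_Y(m\sigma)$, and let $z\in A_1$ be the canonical section. Consider the sequences
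$$0\to\mathcal O_Y((m-1)\sigma)\to\mathcal O_Y(m\sigma)\to\sigma_*L^{m}\to0.$$
Starting from $R^1\pi_*\mathcal O_Y=0$, they give $R^1\pi_*\mathcal O_Y(m\sigma)=0$ for $m\ge0$, and $A_m/zA_{m-1}=\Delta_*L^m$ for $m\ge1$. So $E=A_1$ is an extension as stated, and $\operatorname{Sym}E\to\bigoplus A_m$ is an isomorphism modulo $z$.

Since $z$ is a nonzerodivisor on both algebras, this map is an isomorphism by induction on the degree. Ampleness gives $Y=\operatorname{Proj}\bigoplus A_m=\mathbb P(E)$. The two constructions are therefore inverse. The first visibly commutes with base change. ∎

**Proof of Theorem B.** In Proposition 3.2 we have
$$Y\setminus\sigma=\operatorname{Spec}\big(\operatorname{Sym}E/(z-1)\big).$$
So a lift $D'=\coprod\sigma_i$ of $D$ to $Y\setminus\sigma$ is the same as an $\mathcal O_X$-linear map $\rho:E\to\mathcal O_D$ with $\rho(z)=1$. The kernel of $\rho$ is an extension
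$$0\to\mathcal O_X(-D)\to F\to\Delta_*L\to0. \tag{5}$$
Conversely, any extension (5) gives a pair $(E,\rho)$ by pushout along $\mathcal O_X(-D)\to\mathcal O_X$. These operations are inverse.

By Lemma 3.1, a sprout over $T$ is therefore the same as a point $\Delta\in X(T)$, a line bundle $N=L^{-1}=\sigma^*\omega_Y$ on $T$, and a map
$$\varphi:\Delta^*\omega_X(D)\to N.$$
These are the $T$-points of $[\mathbb V(\omega_X(D))/\mathbb G_m]$, which proves part 1. Over an algebraically closed field the automorphism group is $\mathbb G_m$ if $\varphi=0$, and is trivial otherwise. So stability means that $\varphi$ is surjective. This proves part 2.

For part 3, take a stable sprout. Near a point of $\Delta$ in the smooth locus of $X_T\setminus D$, the ideal $J$ is invertible. Surjectivity of $\varphi$ says that $\theta$ generates $J^{-1}/\mathcal O$, hence generates $J^{-1}$. Then $E$ is freely generated by $t$, and $\pi$ is an isomorphism there. It is also an isomorphism away from $\Delta$.

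It remains to check that $\sigma_i$ is a smooth point of each geometric fibre. We may assume $\Delta=s_i$. Let $x$ be a local parameter there. As (5) does not split, we can take $t\in F$ with $\theta(x)=ux$ for a unit $u$. Then $Y$ is given by $x(t-uz)=0$, and $\sigma_i$ is the smooth point $x=t=0$. ∎

**Examples.** For $y^2=x^{h+1}$ with $h\ge2$, take $\theta$ to be multiplication by $y/x$. In the chart $z=1$ the stable sprout is $x(t^2-x^{h-1})=0$. This is no longer a double point when $h\ge3$, which accounts for the image in Pernice's theorem.

For the $m$ coordinate axes in $\mathbb A^m$, with $m\ge2$, the class of $\theta$ is a vector $(a_1,\dots,a_m)$ modulo constant vectors. The sprout attaches the $i$-th axis to a line at the point $a_i$. It is stable unless all the $a_i$ coincide.

## 4. The dualizing sheaf of a sprout

**Proposition 4.1.** *Consider a sprout whose sections $\sigma_i$ lie in the smooth locus, and put $W=\omega_Y(D')$. Then $R\pi_*W=\omega_X(D)$, and the following are equivalent:*

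1. *the sprout is stable;*
2. *the evaluation map $\pi^*\omega_X(D)\to W$ is surjective along $\sigma$;*
3. *this map is surjective everywhere.*

*If they hold and $X/S$ is Gorenstein, then $Y/S$ is Gorenstein and $\pi^*\omega_X(D)\cong\omega_Y(D')$.*

*Proof.* Since $D'\to D$ is an isomorphism, $R\pi_*\mathcal O_Y(-D')=\mathcal O_X(-D)$. Since $\rho$ is surjective, $R\pi_*\mathcal O_Y(\sigma-D')=F$. Duality for $\pi$ now gives
$$R\pi_*W=\omega_X(D),\qquad R^1\pi_*W(-\sigma)=\mathcal Ext^1(F,\omega_X).$$
By (F3), $\pi_*W$ commutes with base change. So all three conditions can be checked on geometric fibres, and we work on one.

By (F1), $R^1\pi_*W(-\sigma)$ vanishes if and only if $F$ has no nonzero section of finite support. This holds if and only if (5) does not split, which is condition 1. On the other hand, since $R^1\pi_*W=0$,
$$R^1\pi_*W(-\sigma)=\operatorname{coker}\big(\pi_*W\to\pi_*(W|_\sigma)\big).$$
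Thus conditions 1 and 2 are equivalent.

If they hold, regard $W$ locally over $X$ as a sheaf on $\mathbb P^1_R$. It satisfies $H^1(W(-1))=0$, so it is $0$-regular and hence globally generated. This gives condition 3, which clearly implies condition 2.

If $X$ is Gorenstein, condition 3 shows that the dualizing sheaf of each fibre of $Y$ is locally cyclic. So $Y$ is Gorenstein. The evaluation map is then a surjection of line bundles, hence an isomorphism. ∎

## 5. Contractions

**Lemma 5.1.** *Let $Y$ be a curve over an algebraically closed field $k$. Let $\Gamma\cong\mathbb P^1$ be an irreducible component along which $Y$ is generically reduced. Let $Z$ be the schematic closure of $Y\setminus\Gamma$, and assume that the scheme $Q=Z\cap\Gamma$ is nonempty. Let $X$ be obtained from $Z$ by pinching $Q$ to a point, so that $\mathcal O_X=\mathcal O_Z\times_{\mathcal O_Q}k$.*

*Then the map $c:Y\to X$ contracting $\Gamma$ is a rational modification. Every morphism from $Y$ that is constant on $\Gamma$ factors through $c$. Every line bundle on $Y$ of degree zero on $\Gamma$ is a pullback from $X$.*

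*Proof.* The finite scheme $Q$ lies in an affine open of $Z$. There pinching replaces the coordinate ring by the subring $k+I_Q$, of finite codimension. So $X$ is separated and of finite type, and $Z\to X$ is finite. The subsheaf $\mathcal O_X\subset\mathcal O_Z$ has no nonzero section of finite support, so $X$ is a curve.

The ideal $I_Z\cap I_\Gamma$ has finite support and hence vanishes. We get an exact sequence
$$0\to\mathcal O_Y\to\mathcal O_Z\oplus\mathcal O_\Gamma\to\mathcal O_Q\to0.$$
Thus $Y$ is the pushout of $Z$ and $\Gamma$ along $Q$, which defines $c$. Applying $Rc_*$ gives $Rc_*\mathcal O_Y=\mathcal O_X$. The factorization property is the universal property of pinching.

Finally, a trivialization of a line bundle on $\Gamma$ extends from $Q$ to a neighbourhood of $Q$ in $Z$. The bundle is therefore trivial on the preimage of a neighbourhood of $c(\Gamma)$, so it descends. ∎

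**Lemma 5.2.** *Let $Y/S$ be a curve with a line bundle $M$, and let $q:Y\to V$ be a proper morphism to a separated $S$-scheme of finite type. Suppose that each geometric fibre of $q$ factors as $Y_s\to X'_s\to V_s$, where the first map is a rational modification, the second is proper, and $M_s$ is the pullback of a $V_s$-ample line bundle on $X'_s$.*

*Then $X=\operatorname{Proj}_V\bigoplus_m q_*M^m$ is a curve over $S$, and there is a natural rational modification $c:Y\to X$ with the given geometric fibres.*

*Proof.* Fix $s$. For $m\gg0$, the projection formula shows that $M_s^m$ is generated relative to $V_s$ and that $R^1q_{s*}M_s^m=0$. By (F3), Nakayama's lemma and properness, $M^m$ is relatively generated over a neighbourhood of the image of $V_s$ in $V$. Since $V$ is quasi-compact, some fixed power $M^m$ is relatively generated everywhere.

Take the Stein factorization of the morphism defined by $M^m$. This gives $c:Y\to X$ with $c_*\mathcal O_Y=\mathcal O_X$ and $M^m=c^*H$, where $H$ is $V$-ample. It follows that $X$ is the stated Proj.

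For $l\gg0$, the direct image on $V_s$ of $R^1c_{s*}\mathcal O_{Y_s}\otimes H^l$ is $R^1q_{s*}M_s^{ml}=0$. Hence $R^1c_{s*}\mathcal O_{Y_s}=0$ for all $s$, and so $R^1c_*\mathcal O_Y=0$. By (F3), $X$ is $S$-flat and $c_{s*}\mathcal O_{Y_s}=\mathcal O_{X_s}$. Therefore
$$X_s=\operatorname{Proj}_{V_s}\bigoplus_l q_{s*}M_s^{ml}=X'_s.\qquad∎$$

The next lemma is well known. We include the proof because our curves may be nonreduced.

**Lemma 5.3.** *Let $Y=Z\cup Z'$ be a Gorenstein curve over an algebraically closed field, where $Z,Z'$ are Cohen–Macaulay subcurves without a common component. Put $Q=Z\cap Z'$. Then $\omega_Z\cong I_{Q/Z}\otimes\omega_Y|_Z$, and $Z$ is smooth at every point where $Q$ has length one. The same holds for complete local rings.*

*Proof.* We have $\omega_Z=\operatorname{Ann}(I_Z)\otimes\omega_Y=I_{Z'}\otimes\omega_Y$, and $I_{Z'}$ maps isomorphically onto $I_{Q/Z}$.

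At a point where $Q$ has length one, the maximal ideal $\mathfrak m$ of the local ring $O$ of $Z$ is therefore a canonical module. So $(\mathfrak m:\mathfrak m)=O$. Since $O$ has depth one, there is $a\in(O:\mathfrak m)\setminus O$. Then $a\mathfrak m\not\subset\mathfrak m$, so $a\mathfrak m=O$. Hence $\mathfrak m$ is principal. ∎

If $Z$ is integral and proper, taking Euler characteristics in Lemma 5.3 gives
$$\deg\omega_Y|_Z=2p_a(Z)-2+\operatorname{length}Q. \tag{6}$$

## 6. Proofs of Theorems A and C

**Proof of Theorem A.** Let $\mathcal P$ be the stack of objects of $\mathcal G_{g,n}$ together with a stable sprout. As $\omega_X(D)$ is invertible, Theorem B shows that $\mathcal P\to\mathcal C_{g,n}$ is an isomorphism.

The sprout attached to $\Delta$ has $\varphi=\mathrm{id}$. Its extension (5) is thus (2) with $M=\mathcal O_X(-D)$, so $F=J^\vee(-D)$. Taking the pushout gives $E(D)\cong\mathcal K$. Hence this sprout is given by formula (1).

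By Theorem B and Proposition 4.1, the sprout $Y$ is an $(n+1)$-pointed Gorenstein curve, and
$$\omega_Y(D'+\sigma)=\pi^*\omega_X(D)\otimes\mathcal O_Y(\sigma).$$
This bundle has positive degree on every component of every geometric fibre. The cohomology of the structure sheaf is unchanged. So we get a morphism $\mathcal P\to\mathcal G_{g,n+1}$.

This morphism is fully faithful. Indeed, $\pi_*\mathcal O_Y=\mathcal O_X$ and $\omega_Y(D')=\pi^*\omega_X(D)$ with $\omega_X(D)$ ample. So $\pi$ is canonically the map from $Y$ to the Proj in the statement, and $s_i=\pi\sigma_i$.

To prove essential surjectivity, take $(Y;\sigma_1,\dots,\sigma_n,\sigma)$ in $\mathcal G_{g,n+1}(S)$, and put $M=\omega_Y(\sigma_1+\dots+\sigma_n)$.

First let $S$ be the spectrum of an algebraically closed field, and let $\Gamma$ be the component containing $\sigma$. As $\sigma$ is a smooth point, $Y$ is generically reduced along $\Gamma$. The bundle $M$ has nonnegative degree on $\Gamma$ and positive degree on every other component. If $M$ is ample, take $X=Y$.

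Otherwise $\deg M|_\Gamma=0$. Since $\deg M=2g-2+n>0$, there are other components. Since $Y$ is connected, the scheme $Q=Z\cap\Gamma$ is nonempty, where $Z$ is the schematic closure of $Y\setminus\Gamma$. Let $a$ be the number of the points $\sigma_1,\dots,\sigma_n$ on $\Gamma$. By (6),
$$0=2p_a(\Gamma)-2+\operatorname{length}Q+a.$$
So $\Gamma\cong\mathbb P^1$, and $(\operatorname{length}Q,a)$ is $(2,0)$ or $(1,1)$.

Let $c:Y\to X$ be the contraction of Lemma 5.1. In the case $(1,1)$ we have $X=Z$, and $c(\Gamma)$ is a smooth point by Lemma 5.3. So in both cases the points $s_i=c\sigma_i$ are smooth and distinct, and $Y$ is a sprout of $(X;s_1,\dots,s_n)$.

By Lemma 5.1, $M=c^*M'$ for a line bundle $M'$. It has positive degree on every component, so it is ample. In particular $M$ is generated relative to $c$. Proposition 4.1 shows that the sprout is stable and that $\omega_X(D)=c_*M=M'$. Hence $X$ is Gorenstein and belongs to $\mathcal G_{g,n}$.

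For general $S$, apply Lemma 5.2 with $V=S$. It gives a rational modification $c:Y\to X$ with the geometric fibres just constructed. Put $s_i=c\sigma_i$. All the remaining conditions defining an object of $\mathcal P$ can be checked on geometric fibres, where they hold.

Finally, on a geometric fibre, if $Y$ is reduced then so is $\mathcal O_X=c_*\mathcal O_Y$. If $X$ is reduced, then $Y$ is generically reduced and Cohen–Macaulay, hence reduced. ∎

**Proof of Theorem C.** We use induction on $n$, and prove at the same time that the map in (b) is surjective everywhere. For $n=0$, condition (a) makes $\pi$ finite, hence an isomorphism. So $X^{\langle0\rangle}=S$ and $Y_0=X$.

By Theorem B, a $T$-point of $\mathbb P(\omega_{Y_n})$ is an object $(Y';\sigma'_1,\dots,\sigma'_n)$ of $X^{\langle n\rangle}(T)$ together with a stable sprout $c:(Y,\sigma_{n+1})\to Y'$ of the *unpointed* curve $Y'$. Since $c$ is an isomorphism over the smooth locus, the $\sigma'_i$ lift uniquely to smooth sections $\sigma_i$.

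Each component of a fibre of $Y$ contracted in $X_T$ contains a marked point, so (a) holds. By Proposition 4.1 and induction, $\omega_Y$ is generated relative to $X_T$. We obtain a morphism
$$\mathbb P(\omega_{Y_n})\to X^{\langle n+1\rangle}.$$
It is fully faithful, because $Y'=\operatorname{Proj}_{X_T}\bigoplus_m\pi_*M^m$ for $M=\mathcal O_Y(\sigma_1+\dots+\sigma_n)$.

Conversely, take an object $Y$ of $X^{\langle n+1\rangle}(T)$, and define $M$ in the same way. Consider a geometric fibre on which $M$ is not $\pi$-ample. There is exactly one contracted component $\Gamma$ on which $M$ has degree zero, and it contains $\sigma_{n+1}$.

Since $\mathcal O_\Gamma$ is a quotient of $\mathcal O_Y$ and $R^1\pi_*\mathcal O_Y=0$, we have $H^1(\mathcal O_\Gamma)=0$. So $\Gamma\cong\mathbb P^1$. It meets another component, because $\pi_*\mathcal O_Y=\mathcal O_X$ has no nonzero section of finite support.

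Lemmas 5.1 and 5.2, with $V=X_T$, therefore factor $\pi$ into rational modifications
$$Y\xrightarrow{\ c\ }Y'\xrightarrow{\ \pi'\ }X_T.$$
On each fibre, $c$ is an isomorphism near $\sigma_1,\dots,\sigma_n$. So their images are smooth sections satisfying (a), and $(Y,\sigma_{n+1})$ is a sprout of $Y'$.

As $c_*\omega_Y=\omega_{Y'}$, the map in (b) factors as
$$c^*\pi'^*\pi'_*\omega_{Y'}\to c^*\omega_{Y'}\to\omega_Y.$$
Its surjectivity along $\sigma_1,\dots,\sigma_n$ gives (b) for $Y'$. Its surjectivity along $\sigma_{n+1}$ shows that the sprout is stable, by Proposition 4.1. Thus $\mathbb P(\omega_{Y_n})\cong X^{\langle n+1\rangle}$.

Projectivity follows from the projective morphisms $\mathbb P(\omega_{Y_n})\to Y_n\to X^{\langle n\rangle}\times_SX$. If $X/S$ is Gorenstein, then every $Y_n\to X^{\langle n\rangle}$ is a Gorenstein curve by Proposition 4.1. This gives the last assertion. ∎

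## 7. Deformations of curve singularities

We work over an algebraically closed field $k$ and use two standard facts [St, Tags 0DZP, 0DZX, 0E7Y].

* For a proper reduced curve, the map from its deformation functor to the product of those of its singularities is smooth. The same holds if the curve has smooth marked points.
* Proper reduced local complete intersection curves are unobstructed and smoothable.

Let $R\subset\prod_b k[[t_b]]$ be a curve singularity inside its normalization. Since $R$ contains the conductor, the ring $R\cap\prod_b k[t_b]$ defines an affine curve with singularity $R$. Adding a smooth point at infinity on each branch gives a connected projective curve $C_R$. It is smooth away from its distinguished point, its normalization has one $\mathbb P^1$ for each branch, and its arithmetic genus is the genus of $R$.

**Proof of Theorem D.** Let $Y=C_R$, let $\Gamma\cong\mathbb P^1$ be the component of the smooth branch, and let $\sigma$ be its point at infinity. Lemma 5.1 makes $(Y,\sigma)$ a sprout $\pi:Y\to X$. Here $X$ has complete local ring $R^\flat$ at $p=\pi(\Gamma)$ and is smooth elsewhere.

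Let $Y_A$ be a deformation of $Y$ over an Artin local $k$-algebra $A$. For an affine open $U\subset X$ we have $H^1(\pi^{-1}U,\mathcal O_Y)=0$. The Čech argument of (F3) shows that $H^1(\pi^{-1}U,\mathcal O_{Y_A})=0$, and that $H^0(\pi^{-1}U,\mathcal O_{Y_A})$ is $A$-flat and commutes with base change.

Hence $X_A=(|X|,\pi_*\mathcal O_{Y_A})$ is a deformation of $X$, and $Y_A\to X_A$ is the unique rational modification lifting $\pi$. Deforming $(Y,\sigma)$ is therefore the same as deforming $X$ together with its sprout.

Choose a family $\mathcal X\to B$ that is versal at $X$. It induces a versal deformation of $R^\flat$. By Theorem B, the stack $[\mathbb V(\omega_{\mathcal X/B})/\mathbb G_m]$ is formally smooth over the deformation functor of $(Y,\sigma)$ at the point $(p,\varphi)$ of our sprout. So is $\mathbb V(\omega_{\mathcal X/B})$. Its completion is therefore a versal base for $R$.

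If the sprout is unstable, we can take $\theta=0$ in (3). The equations are then $Jt=0$, so $\Gamma$ meets the rest of $Y$ in a reduced point. Thus $\dim_kR'/\mathfrak a\ge2$ implies stability, and we may use $\mathbb P(\omega_{\mathcal X/B})$ instead. This is $\mathcal X$ near $p$ when $R^\flat$ is Gorenstein.

Finally, let $R_1$ be Gorenstein of positive genus, and let $Y$ be the stable sprout of $X=C_{R_1}$ at its singular point. As $\sigma$ is smooth, $\pi$ is not an isomorphism, so it contracts a line $\Gamma$. Since $\pi_*\mathcal O_Y=\mathcal O_X$, it is the contraction of Lemma 5.1.

By Proposition 4.1 and (6), $Y$ is Gorenstein and $Q$ has length two. If $Q$ consisted of two distinct points, Lemma 5.3 would make $R_1$ a node, which has genus zero. So $Q$ is supported at one point. The complete local ring $R$ of $Y$ there satisfies $R^\flat=R_1$. ∎

For Theorem E we need a bound on multiplicities. Let $R$ be a Gorenstein curve singularity and let $\eta$ generate $\omega_R$. For a branch $b$, with ring $R_b$ and normalization $k[[t]]$, use the following notation:

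* $e_b$ and $\delta_b$ are the multiplicity and the delta invariant of $R_b$;
* $\iota_b$ is the length of its intersection with the union of the other branches;
* $c_b$ is the pole order of $\eta$ on $b$.

By Lemma 5.3 and duality, the inclusions
$$k[[t]]\,dt\subset\omega_{R_b}\subset R_b\eta\subset k[[t]]\eta$$
have colengths $\delta_b,\iota_b,\delta_b$. Hence
$$c_b=2\delta_b+\iota_b. \tag{7}$$
If $R$ has several branches and is not a node, Lemma 5.3 applied to both sides gives $\iota_b\ge2$.

On a proper reduced Gorenstein curve, the degree of $\omega$ on a component of geometric genus $h$ is
$$2h-2+\sum c_b, \tag{8}$$
where the sum runs over all branches of singular points lying on that component.

**Lemma 7.1.** *If $g\ge2$, every point of a curve in $\mathcal G^{\rm red}_{g,0}(k)$ has multiplicity $e\le2g-2$.*

*Proof.* We may assume $e\ge3$. We first show that $c_b\ge2e_b$ for every branch at the point.

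The integers $1,\dots,e_b-1$ are not orders of elements of $R_b$, so $\delta_b\ge e_b-1$. If there are several branches, then $\iota_b\ge2$, and the claim follows from (7). If there is one branch, equality $\delta_b=e-1$ would force $R=k+t^ek[[t]]$, which is not Gorenstein for $e\ge3$. So $\delta_b\ge e$, and the claim follows again.

Let $C_i$ be a component through the point, and let $m_i\ge1$ be the sum of the multiplicities of its branches there. Ampleness and (8) give
$$\deg\omega|_{C_i}\ge\max(1,2m_i-2)\ge m_i.$$
Summing over these components gives $e=\sum m_i\le2g-2$. ∎

**Proof of Theorem E.** Write $\mathcal H_n=\mathcal G^{\rm red}_{g,n}\otimes k$. By Theorem A, the contraction morphism $u:\mathcal H_{n+1}\to\mathcal H_n$ is the universal curve. So it is flat, with reduced Gorenstein geometric fibres. In particular $u$ is open. Since $\mathcal M_{g,n+1}$ is dense in $u^{-1}(\mathcal M_{g,n})$, we conclude:

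(∗) A point of $\mathcal H_{n+1}$ is smoothable if and only if its image in $\mathcal H_n$ is.

*Part 1.* As $R$ has positive genus, (7) gives $c_b\ge2$ for all branches. By (8), $\omega_{C_R}$ has degree $c_b-2\ge0$ on the component of $b$. Mark the point at infinity on each component of degree zero. This gives a point of some $\mathcal H_n$.

Its image $C_0\in\mathcal H_0$ is obtained by successively contracting components to the singular point. So $C_0$ has just one singularity $R_0$, and its normalization has one $\mathbb P^1$ for each branch of $R_0$. Thus $R_0$ has genus $g$. Its multiplicity is at most $2g-2$ by Lemma 7.1.

Take a smooth chart $B_0\to\mathcal H_0$ through $C_0$. Then $B=B_0\times_{\mathcal H_0}\mathcal H_n$ is a smooth chart of $\mathcal H_n$, flat over $B_0$ with Gorenstein fibres. The completions of $B$ and $B_0$ at our points are versal bases for $R$ and $R_0$. The assertion on smoothability follows from (∗).

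*Part 2.* Let $g\le3$. By Lemma 7.1, every singularity of a curve in $\mathcal H_0$ has multiplicity at most four. Its quotient by a general element of the maximal ideal is a Gorenstein Artin ring of length at most four.

Such a ring has embedding dimension at most two, since otherwise its maximal ideal would be a three-dimensional socle. By Serre's theorem on Gorenstein rings of codimension two, it is a complete intersection. So every curve in $\mathcal H_0$ is a reduced local complete intersection. Consequently $\mathcal H_0$ is smooth and contains $\mathcal M_g$ as a dense open substack.

By (∗), $\mathcal M_{g,n}$ is dense in $\mathcal H_n$ for every $n$, so $\mathcal H_n$ is irreducible.

Suppose that $\mathcal H_n$ is normal and Gorenstein. Then $\mathcal H_{n+1}$ is Gorenstein, because $u$ is flat with Gorenstein fibres. Work on a smooth chart of $\mathcal H_n$. A codimension one point of $\mathcal H_{n+1}$ either lies on a generic fibre, which is smooth, or is a generic point of a geometrically reduced fibre over a codimension one point. In both cases $u$ is smooth at the point and the base is regular at its image. So $\mathcal H_{n+1}$ is regular in codimension one, and hence normal by Serre's criterion. By induction, every $\mathcal H_n$ is normal and Gorenstein.

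It follows that $R$ is smoothable. By excellence, the versal base constructed in part 1 is normal and Gorenstein. Its ring is a power series ring over that of the miniversal base, which therefore has both properties. ∎
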